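\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dn}{\partial_{\boldsymbol{\nu}}}

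\title[A comparison proof of the separation property]
{A comparison proof of the separation property for the equation and dynamic boundary condition of Cahn--Hilliard type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the separation theorem of Fukao and Wu for the Cahn--Hilliard equation with a dynamic boundary condition and singular potentials. It says that weak solutions stay away from the pure states $\pm1$ for large times in dimensions two and three, and from any positive time on in dimension two. At a fixed time, we compare the phase variable with a constant plus the solution of a linear elliptic problem, whose source is the excess of the chemical potential over a given level. Both assertions follow from this comparison and from an $H^1$ estimate of the chemical potential, which we derive directly from the weak formulation. The proof uses no iteration, no estimate of the second derivatives of the potentials along the solution, and no $\omega$-limit set. We also recover the convergence to a single equilibrium.
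\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$, $n\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$. This note concerns the Cahn--Hilliard equation
\begin{equation}\label{bulk}
\partial_t u=\Delta\mu,\qquad \mu=-\Delta u+F'(u)\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
coupled to the dynamic boundary conditions
\begin{equation}\label{bdry}
\begin{cases}
\partial_t u_\Gamma=\sigma\Delta_\Gamma\mu_\Gamma-\dn\mu,\\
\mu_\Gamma=\dn u-\Delta_\Gamma u_\Gamma+F_\Gamma'(u_\Gamma)
\end{cases}
\qquad\text{on }(0,\infty)\times\Gamma,
\end{equation}
with prescribed initial values of $u$ and $u_\Gamma$. The functions $u_\Gamma,\mu_\Gamma$ are the traces of $u,\mu$, and $\sigma\ge0$ is a constant. We write $\dn$ for the outer normal derivative and $\Delta_\Gamma$ for the Laplace--Beltrami operator.

Equation \eqref{bulk} describes phase separation in a binary mixture \cite{CH}. Conditions of the type \eqref{bdry} were proposed in \cite{Gal,GMS} to include the interaction with the wall. The flow conserves the sum of the bulk and boundary masses and dissipates the energy
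\begin{equation}\label{energy}
E=\int_\Omega\Bigl(\frac12|\nabla u|^2+F(u)\Bigr)dx
+\int_\Gamma\Bigl(\frac12|\nabla_\Gamma u_\Gamma|^2+F_\Gamma(u_\Gamma)\Bigr)d\Gamma .
\end{equation}
The model potential is
\[
F(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-cr^2 .
\]
In general $F'=\beta+\pi$ and $F_\Gamma'=\beta_\Gamma+\pi_\Gamma$, where $\beta,\beta_\Gamma$ are monotone and blow up at $\pm1$, and $\pi,\pi_\Gamma$ are Lipschitz. Weak solutions were constructed by Colli and Fukao \cite{CF}. They satisfy $|u|<1$ almost everywhere, and the separation problem asks for a uniform bound $|u|\le1-\delta$.

For Neumann boundary conditions, Miranville and Zelik \cite{MZ04} proved instantaneous separation in two dimensions (see also \cite{GGM}). Abels and Wilke \cite{AW} proved separation for large times in two and three dimensions. Fukao and Wu \cite[Theorem~2.1]{FW} obtained both results for \eqref{bulk}--\eqref{bdry}, the first one for $\sigma>0$, and deduced convergence to equilibrium. Their proof for large times goes through an $H^2$ bound, compactness of the orbit and the structure of the $\omega$-limit set. Their two-dimensional proof bounds in turn $\beta'(u)$ in $L^p$, $\partial_tu$ in $L^2$, $\mu$ in $H^2$ and $\beta(u)$ in $L^\infty$.

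Two shorter methods have appeared since. The direct method of \cite{HW,GGG} works at a fixed time, but still needs $L^p$ bounds for $\beta'(u)$ and higher regularity of $u$. Gal and Poiatti \cite{GP} use a De Giorgi iteration instead, and require only a growth condition on $\beta$. Lv and Wu \cite{LW1} adapted that iteration to a class of problems containing \eqref{bulk}--\eqref{bdry}, including $\sigma=0$; theirs is the closest earlier work. Both methods are applied to a related bulk--surface system in \cite{LW2}.

Our proof rests on one inequality. Let $\ell(k)$ be, up to an additive constant, the smallest of the numbers $|\beta(\pm k)|$, $|\beta_\Gamma(\pm k)|$. Then, at almost every time,
\begin{equation}\label{key0}
\|u\|_{L^\infty}\le k+C_0\bigl\|(|\mu|-\ell(k))^+\bigr\|_{L^2(\Omega)\times L^2(\Gamma)}
\qquad\text{for every }k\in(0,1).
\end{equation}
It comes from the weak comparison principle and has the following consequences.
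\begin{itemize}
\item[(I)] \emph{Separation} (Theorem~\ref{sep}). For large times $\mu$ is close to a bounded constant, so the last term of \eqref{key0} is small for a suitable fixed $k$. In two dimensions $\mu$ is exponentially integrable, so that term is $O((1-k)^2)$. In either case the right-hand side is less than $1$.
\item[(II)] \emph{Convergence to equilibrium} (Theorem~\ref{conv}). This follows from (I) by the usual \L ojasiewicz--Simon argument. We include the details, but claim no new idea there.
\end{itemize}
Inequality \eqref{key0} replaces both the estimates on $\beta'(u)$ and the iteration. It asks for nothing about the evolution except bounds on $\mu$, and we obtain these from one convexity inequality, without an approximate problem. No lemma of \cite{FW} is used. The outside results we need are classical linear elliptic regularity, the Trudinger--Moser inequality and, for (II) only, the abstract \L ojasiewicz--Simon inequality.

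The tools themselves are old. Testing with positive parts goes back to Stampacchia \cite{St}, and comparison with a constant is the usual way to separate steady states \cite{AW,FW}. The Trudinger--Moser inequality entered this subject in \cite{MZ04}. That the growth of $\beta$ alone suffices was observed in \cite{GP}. Section~\ref{sec:reg} is the standard argument for gradient flows of semiconvex functionals \cite{Br,AGS}, and its bound on the mean of $\mu$ is a variant of the one in \cite{KNP,MZ04}. What we have not found in the literature is the barrier leading to \eqref{key0}, and its use for both separation statements.

Section~\ref{sec:pre} fixes the setting and states the theorems. Section~\ref{sec:reg} contains the estimates of the chemical potential, and Section~\ref{sec:sep} the proof of separation. Convergence is treated in Section~\ref{sec:long}. The classical facts are collected in the Appendix.

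\section{Preliminaries and Main Results}\label{sec:pre}

\subsection{Notation}
Bold letters denote pairs $\bz=(z,z_\Gamma)$ of functions on $\Omega$ and $\Gamma$. Inequalities, absolute values and positive parts are taken componentwise, and a real number is identified with a constant pair. We set
\begin{gather*}
\bH=L^2(\Omega)\times L^2(\Gamma),\qquad
\bV=\{\bz\in H^1(\Omega)\times H^1(\Gamma): z_\Gamma=z|_\Gamma\},\\
\bW=\bV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr).
\end{gather*}
The inner product and norm of $\bH$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and
$\|\bz\|_\infty=\max\{\|z\|_{L^\infty(\Omega)},\|z_\Gamma\|_{L^\infty(\Gamma)}\}$.
Recall that $\bV$ is stable under composition with Lipschitz functions. Let
\[
a_\sigma(\bw,\bz)=\int_\Omega\nabla w\cdot\nabla z\,dx+\sigma\int_\Gamma\nabla_\Gamma w_\Gamma\cdot\nabla_\Gamma z_\Gamma\,d\Gamma,
\qquad(\bw,\bz)_{\bV}=a_1(\bw,\bz)+(\bw,\bz).
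\]
For $\bw\in\bW$ put $\cA\bw=(-\Delta w,\ \dn w-\Delta_\Gamma w_\Gamma)$, so that $(\cA\bw,\bz)=a_1(\bw,\bz)$ for all $\bz\in\bV$.

Let $\cV_\sigma=\bV$ if $\sigma>0$, and $\cV_\sigma=\{(z,z|_\Gamma):z\in H^1(\Omega)\}$ if $\sigma=0$. The mean of $\bz$ and its mean-free part are
\[
m(\bz)=\frac{(\bz,1)}{|\Omega|+|\Gamma|},\qquad \bP\bz=\bz-m(\bz).
\]
The subspaces with zero mean are $\bH_0,\bV_0,\bW_0,\cV_{\sigma,0}$. By Poincar\'e's inequality, $a_\sigma$ is an equivalent inner product on $\cV_{\sigma,0}$. We denote the dual inner product and norm on $\cV_{\sigma,0}^*$ by $(\cdot,\cdot)_*$ and $\|\cdot\|_*$. The embeddings $\cV_{\sigma,0}\subset\bH_0\subset\cV_{\sigma,0}^*$ are dense and compact, and
\begin{equation}\label{interp}
\|\by\|^2\le\|\by\|_*\,a_\sigma(\by,\by)^{1/2}\qquad\text{for }\by\in\bV_0 .
\end{equation}

\subsection{The initial boundary value problem}
We assume the following throughout.
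\begin{itemize}
\item[(A1)] $\beta,\beta_\Gamma\in C^1(-1,1)$ are nondecreasing, vanish at $0$ and tend to $\pm\infty$ at $\pm1$. Their primitives extend continuously to $[-1,1]$.
\item[(A2)] $|\beta|\le c_1|\beta_\Gamma|+c_2$ on $(-1,1)$, for some $c_1,c_2>0$.
\item[(A3)] $\pi,\pi_\Gamma$ are Lipschitz continuous with constant $L$.
\item[(A4)] The initial datum satisfies $\bu_0\in\bV$, $|\bu_0|\le1$ and $m_0:=m(\bu_0)\in(-1,1)$.
\end{itemize}
These are implied by the hypotheses of \cite{FW}, where $\beta',\beta_\Gamma'$ are in addition convex and bounded below by a positive constant. We write $\bF'(\bz)=(F'(z),F_\Gamma'(z_\Gamma))$. Since $F,F_\Gamma\in C([-1,1])$, the energy $E(\bz)$ given by \eqref{energy} is finite and bounded below on
\[
K=\{\bz\in\bV:|\bz|\le1\}.
\]

\begin{definition}\label{weak}
A global weak solution is a pair $(\bu,\bmu)$ with $\bu(0)=\bu_0$ and $|\bu|<1$ a.e., such that for every $T>0$
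\begin{gather*}
\bu-m_0\in H^1(0,T;\cV_{\sigma,0}^*)\cap L^\infty(0,T;\bV_0)\cap L^2(0,T;\bW_0),\\
\bmu\in L^2(0,T;\cV_\sigma),\qquad \bF'(\bu)\in L^2(0,T;\bH),
\end{gather*}
and, for a.a.\ $t>0$,
\begin{align}
&\langle\bu'(t),\bz\rangle+a_\sigma(\bmu(t),\bz)=0\qquad\text{for all }\bz\in\cV_{\sigma,0},\label{eq1}\\
&\bmu(t)=\cA\bu(t)+\bF'(\bu(t)).\label{eq2}
\end{align}
\end{definition}

The theorems of \cite{FW} are stated for the solution in \cite[Proposition~2.1]{FW}, which has these properties. We use nothing else about it.

By \eqref{interp}, $\bu\in C([0,\infty);\bH)$. The norms $\|\cdot\|_\infty$ and $\|\cdot\|_{\bW}$ are lower semicontinuous on $\bH$. It is therefore enough to prove the estimates below for almost every time.

A constant is called \emph{structural} if it depends only on $\Omega$, $\sigma$, the potentials and $m_0$. The letter $C$ denotes structural constants unless we say otherwise.

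\subsection{Main results}

\begin{theorem}[Separation]\label{sep}
Let $n\in\{2,3\}$ and $\sigma\ge0$, assume {\rm(A1)--(A4)}, and let $(\bu,\bmu)$ be a global weak solution.
\begin{enumerate}
\item There are a structural constant $\delta_1\in(0,1)$ and a time $T_1>0$ such that
\[
\|\bu(t)\|_\infty\le1-\delta_1\qquad\text{for all }t\ge T_1 .
\]
\item Suppose that $n=2$ and that, for some $c_0>0$,
\begin{equation}\label{growth}
\beta'(r)\le e^{c_0|\beta(r)|+c_0}\qquad\text{for all }r\in(-1,1).
\end{equation}
Then for every $\eta>0$ there is $\delta_2\in(0,1)$, depending only on $\eta$ and on structural constants, such that
\[
\|\bu(t)\|_\infty\le1-\delta_2\qquad\text{for all }t\ge\eta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.1]{FW}. In part (2) we also allow $\sigma=0$, which was left open there and settled in \cite{LW1}, and $\delta_2$ does not depend on $E(\bu_0)$. Remark~\ref{weaker} shows that the same proof covers the weaker growth condition of \cite{GP,LW1}.
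\end{remark}

\begin{theorem}[Convergence]\label{conv}
Let $n\in\{2,3\}$ and $\sigma\ge0$, assume {\rm(A1)--(A4)}, and let $F,F_\Gamma$ be real analytic on $(-1,1)$. For every global weak solution there is $\bu_\infty\in\bW$ with $\|\bu_\infty\|_\infty<1$ and
\begin{equation}\label{steady}
\cA\bu_\infty+\bF'(\bu_\infty)=m\bigl(\bF'(\bu_\infty)\bigr),\qquad m(\bu_\infty)=m_0,
\end{equation}
such that, for every $\eta>0$,
\begin{equation}\label{rate}
\|\bu(t)-\bu_\infty\|_{\bW}\le C_\eta(1+t)^{-\theta/(1-2\theta)}\qquad\text{for all }t\ge\eta .
\end{equation}
Here $\theta\in(0,1/2)$ depends on $\bu_\infty$, and $C_\eta$ depends on $\eta$ and on the solution.
\end{theorem}

\begin{remark}
This is the convergence and the rate of \cite[Theorem~2.2]{FW}. As usual with this method, $C_\eta$ involves the time at which the orbit enters a small neighborhood of $\bu_\infty$. We do not claim that this time is controlled by the quantities $E(\bu_0)$, $\bu_\infty$, $m_0$ listed there.
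\end{remark}

\section{Regularity of Global Weak Solutions}\label{sec:reg}

Let $G$ be the set of times $t>0$ at which \eqref{eq1}--\eqref{eq2} hold, $|\bu(t)|<1$ a.e., and $\bu-m_0$ is differentiable in $\cV_{\sigma,0}^*$. It has full measure. For $t\in G$ put $d(t)=\|\bu'(t)\|_*$. Equation \eqref{eq1} says that $-\bu'$ is the image of $\bP\bmu$ under the Riesz isomorphism. Hence, on $G$,
\begin{equation}\label{riesz}
\|\bP\bmu\|+\|\nabla\mu\|_{L^2(\Omega)}\le Cd,\qquad
(\bu',\by)_*=-(\bmu,\by)\quad\text{for }\by\in\bH_0 .
\end{equation}

\subsection{A convexity inequality}

\begin{lemma}\label{convex}
Let $\lambda=L^2\max\{1,\sigma\}/4$ and $t\in G$. Then
\begin{equation}\label{mean}
|m(\bmu(t))|\le C\bigl(1+d(t)\bigr),
\end{equation}
and every $\bz\in K$ with $m(\bz)=m_0$ satisfies
\begin{equation}\label{evi}
E(\bu(t))\le E(\bz)+\bigl(\bu'(t),\bz-\bu(t)\bigr)_*+\frac\lambda2\|\bz-\bu(t)\|_*^2 .
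\end{equation}
\end{lemma}

\begin{proof}
Let $\bz\in K$ and $\by=\bz-\bu$. The functions $F(r)+Lr^2/2$ and $F_\Gamma(r)+Lr^2/2$ are convex on $[-1,1]$, so \eqref{eq2} gives
\begin{equation}\label{subgrad}
E(\bz)-E(\bu)\ge(\bmu,\by)+\frac12a_1(\by,\by)-\frac L2\|\by\|^2 .
\end{equation}
Take $\bz=\pm1$. Since $E(\bu)\ge-C$ and $|\by|\le2$, we get
\[
(|\Omega|+|\Gamma|)\,m(\bmu)\,(\pm1-m_0)-(\bP\bmu,\bu)=(\bmu,\by)\le C .
\]
Choosing the sign of $m(\bmu)$ and using $|m_0|<1$ yields \eqref{mean}.

If $m(\bz)=m_0$, then $(\bmu,\by)=-(\bu',\by)_*$ by \eqref{riesz}, and $L\|\by\|^2\le a_1(\by,\by)+\lambda\|\by\|_*^2$ by \eqref{interp} and Young's inequality. Thus \eqref{subgrad} implies \eqref{evi}.
\end{proof}

\subsection{Energy equality and estimates of the chemical potential}

\begin{lemma}\label{mu}
The function $E(\bu(\cdot))$ agrees on $G$ with a locally Lipschitz function $\cE$ on $(0,\infty)$ such that $\cE'=-d^2$ a.e.\ and $-C\le\cE(t)\le C(1+1/t)$. For $t\in G$ and $\tau=\min\{1,t/2\}$,
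\begin{equation}\label{smooth}
d(t)^2\le\frac{e^{2\lambda}}{\tau}\bigl(\cE(t-\tau)-\cE(t)\bigr).
\end{equation}
Consequently $d(t)\to0$ as $t\to\infty$ in $G$, and
\begin{equation}\label{muH1}
\|\bmu(t)\|+\|\mu(t)\|_{H^1(\Omega)}\le C(1+1/t)\qquad\text{for }t\in G .
\end{equation}
\end{lemma}

\begin{proof}
Fix $h>0$ and let $\by(t)=\bu(t+h)-\bu(t)$. Add \eqref{evi} at time $t$ with $\bz=\bu(t+h)$ to \eqref{evi} at time $t+h$ with $\bz=\bu(t)$. The result is $(\by',\by)_*\le\lambda\|\by\|_*^2$ a.e., so $e^{-\lambda t}\|\by(t)\|_*$ is nonincreasing. Dividing by $h$ and letting $h\to0$, we find
\begin{equation}\label{mono}
d(t)\le e^{\lambda(t-s)}d(s)\qquad\text{for }s<t\text{ in }G .
\end{equation}

In particular $d$ is locally bounded on $(0,\infty)$, and $\bu$ is locally Lipschitz for $\|\cdot\|_*$. By \eqref{evi} with $\bz=\bu(s)$, the function $E(\bu(\cdot))$ on $G$ then has a locally Lipschitz extension $\cE$ to $(0,\infty)$. The same inequality says that, for $t\in G$,
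\[
s\longmapsto\cE(s)+\bigl(\bu'(t),\bu(s)-\bu(t)\bigr)_*+\frac\lambda2\|\bu(s)-\bu(t)\|_*^2
\]
is minimal at $s=t$. Hence $\cE'(t)+d(t)^2=0$ whenever $\cE'(t)$ exists. Averaging the square of \eqref{mono} over $s\in(t-\tau,t)$ now gives \eqref{smooth}.

Next take $\bz=m_0$ in \eqref{evi}. Since $\|\bu-m_0\|_*\le C\|\bu-m_0\|\le C$, we obtain $\cE\le C-\frac12\frac{d}{dt}\|\bu-m_0\|_*^2$. As $\cE$ is nonincreasing,
\[
t\,\cE(t)\le\int_0^t\cE(s)\,ds\le C(1+t).
\]
Also $\cE\ge-C$, so $\cE$ has a finite limit at infinity. Thus \eqref{smooth} shows that $d(t)\to0$ and that $d(t)\le C(1+1/t)$. Finally, \eqref{muH1} follows from \eqref{riesz} and \eqref{mean}.
\end{proof}

\section{Separation Property}\label{sec:sep}

\subsection{Comparison with a linear problem}
For $k\in(0,1)$ define
\[
\ell(k)=\min\bigl\{|\beta(k)|,|\beta(-k)|,|\beta_\Gamma(k)|,|\beta_\Gamma(-k)|\bigr\}
-1-\max_{[-1,1]}\bigl(|\pi|+|\pi_\Gamma|\bigr).
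\]
By (A1), $\ell(k)\to\infty$ as $k\to1$, and
\begin{equation}\label{level}
\pm F'(\pm r)-(r-k)\ge\ell(k),\qquad
\pm F_\Gamma'(\pm r)-(r-k)\ge\ell(k)\qquad\text{for }k<r<1 .
\end{equation}

\begin{lemma}\label{barrier}
There is $C_0>0$, depending only on $\Omega$, such that for all $t\in G$ and $k\in(0,1)$
\begin{equation}\label{key}
\|\bu(t)\|_\infty\le k+C_0\bigl\|(|\bmu(t)|-\ell(k))^+\bigr\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bg=(|\bmu|-\ell(k))^+$, and let $\bw\in\bV$ solve the linear problem
\[
(\bw,\bz)_{\bV}=(\bg,\bz)\qquad\text{for all }\bz\in\bV .
\]
Testing with the negative part of $\bw$ shows that $\bw\ge0$, and Lemma~\ref{linear} gives $\|\bw\|_\infty\le C_0\|\bg\|$. It remains to show that $|\bu|\le k+\bw$.

Put $\bz=(\bu-k-\bw)^+\in\bV$. By \eqref{eq2} and the equation for $\bw$,
\[
\|\bz\|_{\bV}^2=(\bu-k-\bw,\bz)_{\bV}
=\bigl(\bmu-\bg-[\bF'(\bu)-(\bu-k)],\ \bz\bigr).
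\]
We have $\bmu-\bg\le\ell(k)$ everywhere. Where $\bz>0$ we have $\bu>k$, so the square bracket is at least $\ell(k)$ by \eqref{level}. The right-hand side is therefore nonpositive, and $\bz=0$. The same argument applies to $-\bu$, with the lower signs in \eqref{level}.
\end{proof}

\subsection{Eventual separation}

\begin{proof}[Proof of Theorem~\ref{sep}\,(1)]
By \eqref{mean} there is a structural constant $M$ such that $|m(\bmu(t))|\le M$ whenever $d(t)\le1$. Fix $k$ with $\ell(k)\ge M$. At such times $(|\bmu|-\ell(k))^+\le|\bP\bmu|$, so \eqref{key} and \eqref{riesz} give
\[
\|\bu(t)\|_\infty\le k+Cd(t).
\]
Since $d(t)\to0$, the assertion holds with $\delta_1=(1-k)/2$.
\end{proof}

\subsection{Instantaneous separation in two dimensions}

\begin{proof}[Proof of Theorem~\ref{sep}\,(2)]
By \eqref{growth}, the function $e^{-c_0|\beta|}$ is Lipschitz with constant $c_0e^{c_0}$. It tends to $0$ at $\pm1$, so $e^{-c_0|\beta(\pm k)|}\le c_0e^{c_0}(1-k)$. Together with (A2), this yields
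\[
\ell(k)\ge\alpha\ln\frac1{1-k}-C,\qquad\text{where }\alpha=\frac1{c_0\max\{1,c_1\}} .
\]
Let $t\in G$ with $t\ge\eta$. By \eqref{muH1}, $\|\mu(t)\|_{H^1(\Omega)}\le R:=C(1+1/\eta)$. For any $b>0$ we have $x^+\le e^{bx}/b$ on $\mathbb{R}$. Hence Lemma~\ref{TM}, applied to $2b\mu(t)$, gives
\begin{equation}\label{tail}
\bigl\|(|\bmu(t)|-\ell(k))^+\bigr\|
\le\frac{e^{-b\ell(k)}}{b}\bigl\|e^{b|\bmu(t)|}\bigr\|
\le\frac Cb\,e^{-b\ell(k)+Cb^2R^2}.
\end{equation}
With $b=2/\alpha$, inequality \eqref{key} becomes
\[
\|\bu(t)\|_\infty\le k+N(1-k)^2\qquad\text{for all }k\in(0,1),
\]
where $N\ge1$ depends only on $R$ and structural constants. The choice $1-k=1/(2N)$ proves the assertion with $\delta_2=1/(4N)$.
\end{proof}

\begin{remark}\label{weaker}
For $k$ near $1$ we may instead take $b=\ell(k)/(2CR^2)\ge1$ in \eqref{tail}. This gives
\[
\|\bu(t)\|_\infty\le k+C\exp\bigl(-\ell(k)^2/(CR^2)\bigr).
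\]
So (A2) and \eqref{growth} can be replaced in part (2) by the single condition
\[
\limsup_{k\to1}\frac{\ell(k)^2}{|\ln(1-k)|}=\infty .
\]
Under (A2), this holds if $|\beta(\pm k)|\ge c|\ln(1-k)|^\kappa$ near $k=1$ for some $c>0$ and $\kappa>1/2$, which is the hypothesis of \cite{GP,LW1}.
\end{remark}

\section{Long-time Behavior}\label{sec:long}

The proof of Theorem~\ref{sep} is complete, and this section serves only Theorem~\ref{conv}.

\subsection{A bound for the orbit}
The following standard estimate (cf.\ \cite{GGM,FW}) is needed only to cover bounded time intervals in \eqref{rate}.

\begin{lemma}\label{H2}
We have $\|\bu(t)\|_{\bW}\le C(1+1/t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $t\in G$ and $R=1+1/t$. Lemma~\ref{mu} gives $\|\bmu\|+\|\bu\|_{\bV}\le CR$. Let $T_k$ be the truncation at $\pm k$, with $0<k<1$, and test \eqref{eq2} with $\bb=(\beta(T_ku),\beta(T_ku_\Gamma))\in\bV$. We have $a_1(\bu,\bb)\ge0$ and, by (A1) and (A2),
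\[
\beta(u)\,b\ge b^2,\qquad c_1\beta_\Gamma(u_\Gamma)\,b_\Gamma\ge b_\Gamma^2-c_2|b_\Gamma| .
\]
Hence $\|\bb\|\le CR$. Letting $k\to1$ bounds $\beta(u)$, and so $\Delta u$, by $CR$ in $L^2(\Omega)$. By \eqref{normal}, $\|\dn u\|_{L^2(\Gamma)}\le CR$. Testing the boundary component of \eqref{eq2} with $\beta_\Gamma(T_ku_\Gamma)$ and letting $k\to1$, we then get
\[
\|\beta_\Gamma(u_\Gamma)\|_{L^2(\Gamma)}\le\|\mu_\Gamma-\pi_\Gamma(u_\Gamma)-\dn u\|_{L^2(\Gamma)}\le CR .
\]
Thus $\|\cA\bu+\bu\|\le CR$, and Lemma~\ref{linear} applies.
\end{proof}

\subsection{Convergence to equilibrium}
We follow the scheme of \cite{Si,HJ}. Constants may now depend on the solution.

\begin{proof}[Proof of Theorem~\ref{conv}]
\emph{Step 1: a limit point.} Let $s,t\in G$ be larger than $T_1$, and let $\by=\bu(t)-\bu(s)$. Since $\cA\by$ has zero mean,
\[
\cA\by=\bP\bigl(\bmu(t)-\bmu(s)\bigr)-\bP\bigl(\bF'(\bu(t))-\bF'(\bu(s))\bigr).
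\]
The functions $F',F_\Gamma'$ are Lipschitz on $[-1+\delta_1,1-\delta_1]$. So Lemma~\ref{linear} gives $\|\by\|_{\bW}\le C(d(t)+d(s)+\|\by\|)$, and by \eqref{interp}
\begin{equation}\label{upgrade}
\|\bu(t)-\bu(s)\|_{\bW}\le C\bigl(d(t)+d(s)+\|\bu(t)-\bu(s)\|_*\bigr).
\end{equation}
The orbit is bounded in $\bH$, so there are $t_j\to\infty$ in $G$ for which $\bu(t_j)$ is a Cauchy sequence for $\|\cdot\|_*$. By \eqref{upgrade} it converges in $\bW$ to some $\bu_\infty$, and $\|\bu_\infty\|_\infty\le1-\delta_1$. Since $\bP\bmu(t_j)\to0$ in $\bH$, this limit solves \eqref{steady}. The function $\Phi=\cE-E(\bu_\infty)$ decreases to $0$. Taking $s=t_j\to\infty$ in \eqref{upgrade}, we obtain
\begin{equation}\label{upgrade2}
\|\bu(t)-\bu_\infty\|_{\bW}\le C\bigl(d(t)+\|\bu(t)-\bu_\infty\|_*\bigr)\qquad\text{for }t\in G,\ t>T_1 .
\end{equation}

\emph{Step 2: the gradient inequality.} We apply Lemma~\ref{LS} with $X=\bW_0$, $Y=\bH_0$ and
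\[
J(\bv)=E(\bu_\infty+\bv),\qquad
\mathcal M(\bv)=\cA(\bu_\infty+\bv)+\bP\bF'(\bu_\infty+\bv).
\]
Both maps are analytic near $0$, because $\bW$ embeds in $C(\overline\Omega)\times C(\Gamma)$ and $\|\bu_\infty\|_\infty<1$. The derivative $\mathcal M'(0)$ is a compact perturbation of $\cA+I$, which is an isomorphism from $\bW_0$ onto $\bH_0$ by Lemma~\ref{linear}. It is therefore Fredholm of index zero. Moreover $\mathcal M(0)=0$ and $\mathcal M(\bu(t)-\bu_\infty)=\bP\bmu(t)$. In view of \eqref{upgrade2} and $d\to0$, there are $\theta\in(0,1/2)$, $\rho>0$ and $T_2>T_1$ such that
\begin{equation}\label{LSt}
\Phi(t)^{1-\theta}\le Cd(t)\qquad\text{if }t\in G,\ t\ge T_2,\ \|\bu(t)-\bu_\infty\|_*<\rho .
\end{equation}

\emph{Step 3: the rate.} If $\Phi$ vanishes at some time, then $\bu=\bu_\infty$ from that time on, and Lemma~\ref{H2} gives \eqref{rate}. Otherwise, $\Phi'=-d^2$ implies that $d\le-C_1(\Phi^\theta)'$ at almost every time covered by \eqref{LSt}. Choose $j$ with $t_j\ge T_2$ and
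\[
\|\bu(t_j)-\bu_\infty\|_*+C_1\Phi(t_j)^\theta<\rho .
\]
Integration from $t_j$ shows that $\|\bu(t)-\bu_\infty\|_*$ cannot reach $\rho$ after $t_j$. So \eqref{LSt} applies for a.a.\ $t\ge t_j$, and
\[
\|\bu(t)-\bu_\infty\|_*\le\int_t^\infty d(s)\,ds\le C_1\Phi(t)^\theta,\qquad
\Phi'\le-C^{-1}\Phi^{2-2\theta}.
\]
The second inequality gives $\Phi(t)\le Ct^{-1/(1-2\theta)}$ for large $t$. By \eqref{smooth}, $d(t)\le C\Phi(t-1)^{1/2}\le C\Phi(t-1)^\theta$ for large $t\in G$. Now \eqref{upgrade2} proves \eqref{rate} for large $t$, and Lemma~\ref{H2} covers the remaining $t\ge\eta$.
\end{proof}

\appendix
\section{Auxiliary Lemmas}

The first lemma is well known (see \cite[Corollary~A.1]{MZ05}). We recall how it reduces to classical elliptic theory.

\begin{lemma}\label{linear}
If $\bw\in\bV$ and $\Delta w\in L^2(\Omega)$, then
\begin{equation}\label{normal}
\|\dn w\|_{L^2(\Gamma)}\le C\bigl(\|\Delta w\|_{L^2(\Omega)}+\|w_\Gamma\|_{H^1(\Gamma)}\bigr).
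\end{equation}
If $\bg\in\bH$ and $\bw\in\bV$ satisfy $(\bw,\bz)_{\bV}=(\bg,\bz)$ for all $\bz\in\bV$, then $\bw\in\bW$, $\cA\bw+\bw=\bg$, and
\[
\|\bw\|_\infty+\|\bw\|_{\bW}\le C_0\|\bg\| .
\]
The constants depend only on $\Omega$.
\end{lemma}

\begin{proof}
We use two facts from \cite[Chapter~2]{LM}. The Dirichlet problem with data in $L^2(\Omega)\times H^{3/2}(\Gamma)$ has its solution in $H^2(\Omega)$, with the corresponding estimate. The Dirichlet-to-Neumann map is bounded from $H^1(\Gamma)$ to $L^2(\Gamma)$. Splitting $w$ into a function with zero trace and a harmonic function gives \eqref{normal}.

For the second assertion, $\|\bw\|_{\bV}\le\|\bg\|$ and $-\Delta w=g-w$. By \eqref{normal}, $-\Delta_\Gamma w_\Gamma=g_\Gamma-w_\Gamma-\dn w$ is bounded in $L^2(\Gamma)$ by $C\|\bg\|$. This bounds $w_\Gamma$ in $H^2(\Gamma)$, and then $w$ in $H^2(\Omega)$. Finally, $H^2(\Omega)\subset C(\overline\Omega)$ for $n\le3$.
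\end{proof}

\begin{lemma}\label{TM}
If $n=2$, there is $C$ depending only on $\Omega$ such that
\[
\int_\Omega e^{|z|}\,dx+\int_\Gamma e^{|z|}\,d\Gamma\le Ce^{C\|z\|_{H^1(\Omega)}^2}\qquad\text{for all }z\in H^1(\Omega).
\]
\end{lemma}

\begin{proof}
The bound for the first integral is the Trudinger--Moser inequality \cite[Theorem~2.2]{NSY}. By the trace theorem in $W^{1,1}(\Omega)$, the second integral is at most
\[
C\int_\Omega e^{|z|}(1+|\nabla z|)\,dx\le C\bigl\|e^{|z|}\bigr\|_{L^2(\Omega)}\bigl(1+\|z\|_{H^1(\Omega)}\bigr),
\]
and we apply the first bound to $2z$.
\end{proof}

The last lemma is a special case of the abstract \L ojasiewicz--Simon inequality \cite[Theorem~2]{FM}.

\begin{lemma}\label{LS}
Let $X\subset Y$ be real Hilbert spaces with a dense continuous embedding, and let $U$ be an open neighborhood of $0$ in $X$. Suppose that $J\in C^2(U)$ satisfies $J'(v)y=(\mathcal M(v),y)_Y$ for a real analytic map $\mathcal M:U\to Y$, that $\mathcal M(0)=0$, and that $\mathcal M'(0):X\to Y$ is Fredholm of index zero. Then there are $\theta\in(0,1/2)$ and $C>0$ such that
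\[
|J(v)-J(0)|^{1-\theta}\le C\|\mathcal M(v)\|_Y
\]
for all $v$ in a neighborhood of $0$ in $X$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy, \emph{Nonlinear Anal.} 67 (2007), 3176--3193.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CH} J. W. Cahn and J. E. Hilliard, Free energy of a nonuniform system. I. Interfacial free energy, \emph{J. Chem. Phys.} 28 (1958), 258--267.

\bibitem{CF} P. Colli and T. Fukao, Equation and dynamic boundary condition of Cahn--Hilliard type with singular potentials, \emph{Nonlinear Anal.} 127 (2015), 413--433.

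\bibitem{FM} P. M. N. Feehan and M. Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, \emph{J. Reine Angew. Math.} 765 (2020), 35--67.

\bibitem{FW} T. Fukao and H. Wu, Separation property and convergence to equilibrium for the equation and dynamic boundary condition of Cahn--Hilliard type with singular potential, arXiv:1910.14177.

\bibitem{Gal} C. G. Gal, A Cahn--Hilliard model in bounded domains with permeable walls, \emph{Math. Methods Appl. Sci.} 29 (2006), 2009--2036.

\bibitem{GGG} C. G. Gal, A. Giorgini and M. Grasselli, The separation property for 2D Cahn--Hilliard equations: local, nonlocal and fractional energy cases, \emph{Discrete Contin. Dyn. Syst.} 43 (2023), 2270--2304.

\bibitem{GP} C. G. Gal and A. Poiatti, Unified framework for the separation property in binary phase-segregation processes with singular entropy densities, \emph{European J. Appl. Math.} 36 (2025), 40--67.

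\bibitem{GGM} A. Giorgini, M. Grasselli and A. Miranville, The Cahn--Hilliard--Oono equation with singular potential, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 2485--2510.

\bibitem{GMS} G. R. Goldstein, A. Miranville and G. Schimperna, A Cahn--Hilliard model in a domain with non-permeable walls, \emph{Phys. D} 240 (2011), 754--766.

\bibitem{HJ} A. Haraux and M. A. Jendoubi, Decay estimates to equilibrium for some evolution equations with an analytic nonlinearity, \emph{Asymptot. Anal.} 26 (2001), 21--36.

\bibitem{HW} J. He and H. Wu, Global well-posedness of a Navier--Stokes--Cahn--Hilliard system with chemotaxis and singular potential in 2D, arXiv:2104.01010.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka and I. Paw\l ow, Subdifferential operator approach to the Cahn--Hilliard equation with constraint, \emph{J. Differential Equations} 117 (1995), 320--356.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

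\bibitem{LW1} M. Lv and H. Wu, On the Cahn--Hilliard equation with kinetic rate dependent dynamic boundary condition and non-smooth potential: separation property and long-time behavior, arXiv:2405.20807.

\bibitem{LW2} M. Lv and H. Wu, Separation property and asymptotic behavior for a transmission problem of the bulk-surface coupled Cahn--Hilliard system with singular potentials and its Robin approximation, \emph{Anal. Appl. (Singap.)} 23 (2025), 887--928.

\bibitem{MZ04} A. Miranville and S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.

\bibitem{MZ05} A. Miranville and S. Zelik, Exponential attractors for the Cahn--Hilliard equation with dynamic boundary conditions, \emph{Math. Methods Appl. Sci.} 28 (2005), 709--735.

\bibitem{NSY} T. Nagai, T. Senba and K. Yoshida, Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis, \emph{Funkcial. Ekvac.} 40 (1997), 411--433.

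\bibitem{Si} L. Simon, Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems, \emph{Ann. of Math. (2)} 118 (1983), 525--571.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier (Grenoble)} 15 (1965), 189--257.

\end{thebibliography}

\end{document}
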